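# A short proof of the invariance principles for fractionally integrated nonlinear processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Wu and Shao that partial sums of fractionally integrated nonlinear processes converge to fractional Brownian motions. The weights of the partial sums differ from the kernel of the limit by two translates of one square integrable function. Consequently a single moment inequality yields the result for both types of processes and both signs of the memory parameter. As an application, a moment condition for the R/S and KPSS tests is relaxed.

## 1. Introduction

Asymptotic inference for fractional time series rests on functional limit theorems for their partial sums. Wu and Shao [17] established such theorems for nonlinear innovations under a projective condition. The goal of this paper is to prove their result, with no additional assumptions, by a much shorter argument.

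Consider innovations

$$u_t=F(\ldots,\varepsilon_{t-1},\varepsilon_t),\qquad t\in\mathbf Z, \tag{1.1}$$

with $F$ measurable, the $\varepsilon_t$ independent and identically distributed (iid), and $\mathbf E u_t=0$. Fix $d\in(-1/2,1/2)$ and expand $(1-z)^{-d}=\sum_{i\ge0}a_iz^i$. The centered Type I and Type II fractional processes are, respectively,

$$X_t=\sum_{i=0}^\infty a_iu_{t-i}\qquad\text{and}\qquad Y_t=\sum_{i=0}^{t-1}a_iu_{t-i}. \tag{1.2}$$

For iid innovations the Type I invariance principle goes back to Davydov [3]. For Type II processes with linear innovations, see [14]. The proof in [17] has two stages. The first treats martingale difference innovations by the central limit theorem for martingale arrays, which requires asymptotics for the weights and a law of large numbers for weighted conditional variances. The second passes to (1.1), separately for each type, through an $\mathcal L^q$ martingale approximation, summation by parts, Karamata's theorem and a dyadic maximal inequality.

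The shortest earlier route that we know is that of Dedecker, Merlevède and Peligrad [4]. It covers far more general stationary filters, though not Type II processes. It obtains tightness from a moment inequality, but it needs a martingale approximation for weighted sums and then a central limit theorem for weighted martingale differences, of the kind proved in [15].

We need neither of these weighted results. Our starting point is the identity (4.5). It writes the partial sum as the integral of the *limiting* kernel against the innovations, plus a remainder that is bounded in $\mathcal L^q$. After rescaling, this kernel does not depend on the sample size. Thus there is no array of weights to analyze and no limiting covariance to compute, and the only limit theorem used is one for unweighted sums.

The other ingredients are known. The projective decomposition is due to Hannan [7, 8] and Heyde [9], and inequality (4.1) is a case of Proposition 2.1 in [4]. Integrating a fixed kernel against an approximate white noise is the method of Delgado and Jolis [5]; see [1] for a version with iid noise. Approximation of kernels by step functions appears in Surgailis' scheme of discrete stochastic integrals [6] and in [16], and [12] gives a related spectral argument. Discrete weights are also compared with the limiting kernel in the strong approximation arguments of [11, 14]. Our contribution is to observe that (4.5) reduces the whole theorem to one elementary lemma, which we prove in full.

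Section 2 states the invariance principles, and Section 3 applies them to tests of long memory. All proofs are in the appendix.

## 2. Main Results

We begin with the limit processes. Put $H=d+1/2$, and let $x_+^d$ equal $x^d$ for $x>0$ and $0$ otherwise. Write $|f|_2$ for the norm in $L^2(\mathbf R)$, and set

$$g_t(s)=(t-s)_+^d-(-s)_+^d,\qquad A(d)=|g_1|_2=\Big\{\frac1{2d+1}+\int_0^\infty[(1+s)^d-s^d]^2ds\Big\}^{1/2}.$$

With $\mathbb B$ a standard Brownian motion on $\mathbf R$, the fractional Brownian motions of Types I and II are

$$\mathbb B_d(t)=\frac1{A(d)}\int_{-\infty}^\infty g_t\,d\mathbb B,\qquad W_d(t)=(2d+1)^{1/2}\int_0^\infty g_t\,d\mathbb B,\qquad t\ge0. \tag{2.1}$$

For a random variable $\xi$, let $\|\xi\|_q=(\mathbf E|\xi|^q)^{1/q}$ and $\|\xi\|=\|\xi\|_2$. Let $\mathcal F_k=\sigma(\varepsilon_j,\ j\le k)$ and $\mathcal P_k\xi=\mathbf E(\xi|\mathcal F_k)-\mathbf E(\xi|\mathcal F_{k-1})$. The partial sums are $T_m=\sum_{t=1}^mX_t$ and $T_m^\diamond=\sum_{t=1}^mY_t$. The arrow "$\Rightarrow$" denotes weak convergence, and $\mathcal D[0,1]$ carries the Skorohod topology.

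**Theorem 2.1** (Wu and Shao [17]). *Suppose that $u_0\in\mathcal L^q$ for some $q\ge2$ with $qH>1$, and that*

$$\sum_{k=0}^\infty\theta_k<\infty,\qquad\text{where }\theta_k=\|\mathcal P_0u_k\|_q. \tag{2.2}$$

*Then $\zeta_j=\sum_{k\ge0}\mathcal P_ju_{j+k}$ belongs to $\mathcal L^q$ and, with $\sigma=\|\zeta_0\|$,*

$$n^{-H}T_{\lfloor nt\rfloor}\Rightarrow\kappa_1(d)\,\mathbb B_d(t)\ \text{ in }\mathcal D[0,1],\qquad \kappa_1(d)=\frac{\sigma A(d)}{\Gamma(d+1)}. \tag{2.3}$$

**Theorem 2.2** (Wu and Shao [17]). *Under the same assumptions,*

$$n^{-H}T^\diamond_{\lfloor nt\rfloor}\Rightarrow\kappa_2(d)\,W_d(t)\ \text{ in }\mathcal D[0,1],\qquad \kappa_2(d)=\frac{\sigma(2d+1)^{-1/2}}{\Gamma(d+1)}. \tag{2.4}$$

**Remark 2.1.** The assumptions allow $q=2$ when $d>0$, and any $q>2/(2d+1)$ when $d<0$. These are exactly the moment conditions of [17]. The cases $\sigma=0$, and $d=0$ with $q>2$, are included as well.

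## 3. Applications

Let $\bar X_n=T_n/n$ and $\hat\gamma_j=n^{-1}\sum_{i=1}^{n-j}(X_i-\bar X_n)(X_{i+j}-\bar X_n)$. The Bartlett estimator with bandwidth $l$ is

$$w_{n,l}^2=\hat\gamma_0+2\sum_{j=1}^l\Big(1-\frac j{l+1}\Big)\hat\gamma_j.$$

In terms of $\tilde T_k=T_k-k\bar X_n$, Lo's modified R/S statistic [13] and the KPSS statistic are

$$Q_n=\frac{\max_{1\le k\le n}\tilde T_k-\min_{1\le k\le n}\tilde T_k}{w_{n,l}},\qquad K_n=\frac1{n^2w_{n,l}^2}\sum_{k=1}^n\tilde T_k^2.$$

**Theorem 3.1.** *Let the assumptions of Theorem 2.1 hold with $\sigma>0$, and let $l\to\infty$ and $l/n\to0$. Then*

$$l^{-2d}w_{n,l}^2\to\kappa_1^2(d)\quad\text{in probability}. \tag{3.1}$$

*Hence, with $\tilde{\mathbb B}_d(t)=\mathbb B_d(t)-t\mathbb B_d(1)$,*

$$\frac{l^d}{n^H}Q_n\Rightarrow\sup_{[0,1]}\tilde{\mathbb B}_d-\inf_{[0,1]}\tilde{\mathbb B}_d,\qquad \frac{l^{2d}}{n^{2d}}K_n\Rightarrow\int_0^1\tilde{\mathbb B}_d(t)^2dt. \tag{3.2}$$

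**Remark 3.1.** Theorem 3.1 of [17] gives these conclusions for $q>\max(2,1/H)$. Here $q=2$ suffices when $d>0$.

## 4. Appendix

We use three textbook results.

**(A) Burkholder's inequality**, combined with Minkowski's. For $q\ge2$ there is a constant $C_q$ such that every finite sequence of martingale differences in $\mathcal L^q$ satisfies $\|\sum_jD_j\|_q\le C_q(\sum_j\|D_j\|_q^2)^{1/2}$.

**(B) The Billingsley–Ibragimov theorem** [2, Theorem 23.1]. If $\xi_j$ are stationary ergodic martingale differences with variance $\sigma^2<\infty$, then the finite dimensional distributions of $n^{-1/2}\sum_{j=1}^{\lfloor nt\rfloor}\xi_j$, $t\ge0$, converge to those of $\sigma\mathbb B$.

**(C) Kolmogorov's criterion** [10, Theorem 3.23 and Corollary 16.9]. Suppose that $Z_n(0)=0$ and $\mathbf E|Z_n(t)-Z_n(t')|^q\le C|t-t'|^\alpha$ on $[0,1]$, where $C$, $q>0$ and $\alpha>1$ do not depend on $n$. Then the $Z_n$ have continuous versions, and these are tight in $\mathcal C[0,1]$.

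For $f\in L^2(\mathbf R)$ and $n\ge1$, define

$$J_n(f)=\sqrt n\sum_{j\in\mathbf Z}u_j\int_{(j-1)/n}^{j/n}f(s)\,ds.$$

**Lemma 4.1.** *Let $u_0\in\mathcal L^q$, $q\ge2$, assume (2.2), and put $\Theta=C_q\sum_k\theta_k$. For every $f\in L^2(\mathbf R)$:*

*[a] the series $J_n(f)$ converges in $\mathcal L^q$, and $\|J_n(f)\|_q\le\Theta|f|_2$;*

*[b] $J_n(f)\Rightarrow\sigma\int f\,d\mathbb B$ and $\|J_n(f)\|\to\sigma|f|_2$ as $n\to\infty$.*

*Proof of Lemma 4.1.* [a] By reverse martingale convergence and the zero-one law, $\mathbf E(u_j|\mathcal F_{j-k})\to0$ in $\mathcal L^q$ as $k\to\infty$. Hence $u_j=\sum_{k\ge0}\mathcal P_{j-k}u_j$. For fixed $k$, the variables $\mathcal P_{j-k}u_j$, $j\in\mathbf Z$, are martingale differences with $\mathcal L^q$ norm $\theta_k$. So (A) gives, for finitely supported $(c_j)$,

$$\Big\|\sum_jc_ju_j\Big\|_q\le\sum_{k\ge0}\Big\|\sum_jc_j\mathcal P_{j-k}u_j\Big\|_q\le\Theta\Big(\sum_jc_j^2\Big)^{1/2}. \tag{4.1}$$

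By completeness, the series converges and (4.1) holds for all square summable $(c_j)$. By the Cauchy–Schwarz inequality, the coefficients of $J_n(f)$ satisfy $\sum_jc_j^2\le|f|_2^2$.

[b] By (2.2), the series defining $\zeta_j$ converges in $\mathcal L^q$. The $\zeta_j$ are martingale differences. They are stationary and ergodic, being of the form (1.1). Moreover,

$$\sum_{j=1}^m(u_j-\zeta_j)=\sum_{k\ge0}\Big[\sum_{j=1-k}^{m-k}\mathcal P_ju_{j+k}-\sum_{j=1}^m\mathcal P_ju_{j+k}\Big].$$

After cancellation, the $k$th bracket consists of $2\min(k,m)$ orthogonal terms of norm at most $\theta_k$. By dominated convergence,

$$\frac1{\sqrt m}\Big\|\sum_{j=1}^m(u_j-\zeta_j)\Big\|\le\sum_{k\ge0}\theta_k\sqrt{2\min(k/m,1)}\to0. \tag{4.2}$$

First let $f$ be a step function, that is, a finite linear combination of indicators of bounded intervals $(x,y]$. The coefficient of $u_j$ in $J_n(f)$ is $n^{-1/2}f(j/n)$, apart from an error $O(n^{-1/2})$ at a bounded number of indices. Applying (4.2) and stationarity to each interval, we get

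$$\Big\|J_n(f)-n^{-1/2}\sum_jf(j/n)\zeta_j\Big\|\to0.$$

The approximating sum has variance $\sigma^2n^{-1}\sum_jf(j/n)^2\to\sigma^2|f|_2^2$. Its law is unchanged if $f$ is translated by an integer, so we may take $f$ to be supported in $(0,\infty)$. By (B), this law converges to $N(0,\sigma^2|f|_2^2)$. Thus, for step functions and real $\lambda$,

$$\mathbf Ee^{i\lambda J_n(f)}\to e^{-\lambda^2\sigma^2|f|_2^2/2}\qquad\text{and}\qquad\|J_n(f)\|\to\sigma|f|_2.$$

By [a], both left sides are Lipschitz in $f\in L^2(\mathbf R)$, uniformly in $n$. Both right sides are continuous in $f$. Since step functions are dense, the two limits hold for all $f$. □

*Proof of Theorems 2.1 and 2.2.* For Type I put $S_m=T_m$ and $\chi=1$. For Type II put $S_m=T_m^\diamond$ and $\chi=\mathbf 1_{(0,\infty)}$. Define $Z_n(t)=J_n(\chi g_t)$ for $0\le t\le1$.

We first find the limit of $Z_n$. The kernel satisfies

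$$g_t(s)-g_{t'}(s)=g_{t-t'}(s-t'),\qquad g_{ct}(cs)=c^dg_t(s)\quad(c>0). \tag{4.3}$$

Hence $|g_t-g_{t'}|_2=A(d)|t-t'|^H$, and Lemma 4.1[a] gives

$$\mathbf E|Z_n(t)-Z_n(t')|^q\le\{\Theta A(d)\}^q\,|t-t'|^{qH}.$$

Since $qH>1$, by (C) we may take the $Z_n$ continuous, and they are tight. Since $J_n$ is linear, Lemma 4.1[b] with $f=\sum_i\lambda_i\chi g_{t_i}$ and the Cramér–Wold device give the finite dimensional limits. Therefore

$$Z_n(t)\Rightarrow\sigma\int\chi g_t\,d\mathbb B\quad\text{in }\mathcal C[0,1]. \tag{4.4}$$

We now compare $S_m$ with $Z_n$. Let $b_k=a_0+\cdots+a_k$ for $k\ge0$, and $b_k=0$ for $k<0$. Since $a_i=O(i^{d-1})$, the series in (1.2) converges in $\mathcal L^q$ by (4.1). Summing (1.2) over $t$ gives

$$S_m=\sum_j\chi(j)(b_{m-j}-b_{-j})u_j.$$

The $b_k$ are the coefficients of $(1-z)^{-d-1}$, so by Stirling's formula

$$\Gamma(d+1)b_k=\frac{\Gamma(k+d+1)}{\Gamma(k+1)}=k^d+O(k^{d-1}),\qquad k\ge1.$$

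Consequently the function

$$r(x)=\Gamma(d+1)b_{\lfloor x\rfloor}-x_+^d$$

vanishes for $x<0$, equals $\Gamma(d+1)-x^d$ on $(0,1)$, and is $O(x^{d-1})$ on $[1,\infty)$. Because $|d|<1/2$, it belongs to $L^2(\mathbf R)$. Put $r_m(s)=r(m-s)-r(-s)$, so that $|r_m|_2\le2|r|_2$ for every $m$. For $j-1<s<j$ we have

$$\Gamma(d+1)(b_{m-j}-b_{-j})=g_m(s)+r_m(s),\qquad \chi(s)=\chi(j).$$

Multiply by $\chi(j)u_j$, integrate over $(j-1,j)$ and sum over $j$. As $J_1(\chi g_m)=n^HJ_n(\chi g_{m/n})$ by (4.3), the result is

$$\Gamma(d+1)S_m=n^HZ_n(m/n)+J_1(\chi r_m),\qquad 0\le m\le n. \tag{4.5}$$

The last term vanishes for $m=0$, and by Lemma 4.1[a] its $\mathcal L^q$ norm never exceeds $2\Theta|r|_2$. Bounding a maximum by a sum, we obtain

$$\mathbf E\max_{0\le m\le n}\big|\Gamma(d+1)n^{-H}S_m-Z_n(m/n)\big|^q\le(2\Theta|r|_2)^q\,n^{1-qH}\to0.$$

Also $\sup_t|Z_n(\lfloor nt\rfloor/n)-Z_n(t)|\to0$ in probability, by tightness in $\mathcal C[0,1]$. So $\Gamma(d+1)n^{-H}S_{\lfloor nt\rfloor}$ converges weakly in $\mathcal D[0,1]$ to the limit in (4.4). By (2.1), this is (2.3) for Type I and (2.4) for Type II. □

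*Proof of Theorem 3.1.* Given (3.1), the limits (3.2) follow from (2.3), the continuous mapping theorem and Slutsky's lemma. To prove (3.1), write $h=l+1$ and $\kappa=\kappa_1(d)$, and take $n\ge h$. By (4.5) with $m=n$ and Lemma 4.1,

$$n^{-H}\|T_n\|\to\kappa. \tag{4.6}$$

Two integers $j,j'$ lie together in exactly $\max(h-|j-j'|,0)$ of the windows $(i,i+h]$, $i\in\mathbf Z$. Hence

$$h^{-2d}w_{n,l}^2=\frac1{nh^{2H}}\sum_{i=1-h}^{n-1}\Big(\sum_{j\in(i,i+h]\cap[1,n]}(X_j-\bar X_n)\Big)^2.$$

By the Euclidean triangle inequality and (4.6), deleting $\bar X_n$ changes the square root of the right side by at most $\sqrt2\,h^{1-H}|\bar X_n|=O_{\mathbf P}((h/n)^{1-H})$. After this deletion, the $2h-2$ terms with $i<0$ or $i>n-h$ contribute $O(h/n)$ in mean, again by (4.6). It therefore suffices to show that

$$\Delta_n:=\mathbf E\Big|\frac1n\sum_{i=0}^{n-h}(V_i-\kappa^2)\Big|\to0,\qquad\text{where }V_i=h^{-2H}(T_{i+h}-T_i)^2.$$

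Fix $N\ge1$ and let $G_k=\mathbb B_d(k+1)-\mathbb B_d(k)$. By (2.3) with sample size $Nh$ and the self-similarity of $\mathbb B_d$,

$$R_h:=\frac1N\sum_{k=0}^{N-1}V_{kh}\Rightarrow R:=\frac{\kappa^2}N\sum_{k=0}^{N-1}G_k^2.$$

By (4.6), $\mathbf ER_h\to\kappa^2=\mathbf ER$. Now $|x-\kappa^2|=x+\kappa^2-2\min(x,\kappa^2)$, and the minimum is bounded and continuous on $[0,\infty)$. It follows that $\mathbf E|R_h-\kappa^2|\to\mathbf E|R-\kappa^2|$.

Apart from fewer than $Nh=o(n)$ indices, $\{0,\ldots,n-h\}$ is a disjoint union of arithmetic progressions of length $N$ and step $h$. The average of $V_i$ over each progression has the law of $R_h$. Hence

$$\limsup_{n\to\infty}\Delta_n\le\mathbf E|R-\kappa^2|\le(\operatorname{var}R)^{1/2}=\frac{\kappa^2}N\Big(2\sum_{j,k=0}^{N-1}\rho_{j-k}^2\Big)^{1/2},$$

where $\rho_k=(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H})/2$ is the autocovariance of the Gaussian sequence $(G_k)$. Since $H<1$, we have $\rho_k\to0$ as $|k|\to\infty$. Letting $N\to\infty$ gives $\Delta_n\to0$. □
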